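\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Classification and complete expansion of grow-up rates for inhomogeneous semilinear heat equations in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the heat equation with the source $\lambda^*e^u-f(|x|)$ in the unit ball of $\R^{10}$, for every Lipschitz $f$ whose extremal stationary solution $u^*$ is singular. For $f$ between $0$ and an explicit barrier and for initial data below $u^*$, Kumagai \cite{K26} found the grow-up rate with an error $O(1)$, or $O(\log t)$ in the degenerate case. We expand the rate to all orders. In the degenerate case there is no $\log t$ term, and the constant term does not depend on the initial data.

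We also remove the assumption that the data lie below $u^*$. The same expansion holds for every global solution that is not on the threshold of blow-up. Radial global solutions are classified completely: their rates form a discrete family, indexed by the eventual number of intersections with $u^*$, and every member of the family occurs.
\end{abstract}

\section{Introduction}
Let $B_\rho\subset\R^N$ be the ball of radius $\rho$ about the origin and let $r=|x|$. The subject of this paper is the problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tu-\Delta u=\lambda e^u-f(r)&\text{in }B_1,\ t>0,\qquad u=0\quad\text{on }\partial B_1,\ t>0,\\
u(\cdot,0)=u_0\in C^0(\overline{B_1}),
\end{cases}
\end{equation}
where $\lambda>0$ and $f\in\mathrm{Lip}[0,1]$. Solutions are classical for $t>0$. A solution is \emph{global} if its $L^\infty$ norm does not blow up in finite time.

Stationary solutions exist up to an extremal parameter $\lambda^*\in(0,\infty)$. For $\lambda=\lambda^*$ there is exactly one, $u^*\in H^1_0(B_1)$, and it is radial and stable (see \cite{BCMR,BV,KO26}). When $f=0$, it is unbounded if and only if $N\ge10$ \cite{JL}. Solutions below $u^*$ then grow up, that is, they are global and unbounded \cite{PV}. For $N\ge11$, the rate of growth was determined by Dold, Galaktionov, Lacey and V\'azquez \cite{DGLV} when $f=0$, and by Kumagai and Oka \cite{KO26} in the inhomogeneous case. See \cite{FKWY,Miz06} for related Cauchy problems.

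From now on, $N=10$ and $\lambda=\lambda^*$. Let $D\subset\R^2$ be the unit disc and $H$ its first Dirichlet eigenvalue. Put $f_h=h(64d^2+16d+1)$, where $d=(16+hr^2)^{-1}$. The stationary problem has the following properties.

\begin{prop}[see \cite{KO26}]\label{known}
If $u^*$ is unbounded, then $u^*\in C^2(0,1]$ and
\[
K(r):=\lambda e^{u^*}-16r^{-2}\in C^0[0,1].
\]
This is the case if $f\le f_H$, whereas $u^*$ is bounded if $f\ge f_H$ and $f\not\equiv f_H$. For $f=f_h$ with $0\le h\le H$, one has $K\equiv h$.
\end{prop}

Our only standing assumption is
\begin{equation}\label{hyp}
N=10,\qquad \lambda=\lambda^*,\qquad f\in\mathrm{Lip}[0,1],\qquad u^*\notin L^\infty(B_1).
\end{equation}
The last condition is necessary for grow-up below $u^*$. As in \cite{BV,KO26}, multiplication by $r^4$ turns the radial part of $-\Delta-\lambda e^{u^*}$ into the operator $\cA=-\Delta-K$ in $D$ with the Dirichlet condition. Let $\mu_1<\mu_2<\cdots$ be the radial eigenvalues of $\cA$. Since $u^*$ is stable, $\mu_1\ge0$. We normalize the eigenfunctions by $\|\psi_k\|_{L^2(D)}=1$ and $\psi_k(0)>0$, and set
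\begin{equation}\label{defb}
b_k=\frac1{8\pi\psi_k(0)^2},\qquad \beta_k=\frac14\Bigl(\mu_k+\frac1{b_k}\Bigr),\qquad n_k=\sum_{j\ne k}\frac1{4b_j(\mu_j-\mu_k)^2}.
\end{equation}

For $f=0$, Galaktionov and King \cite{GK} obtained the rate in this dimension by matched asymptotics. Kumagai proved their formula and extended it as follows.

\begin{thm}[see \cite{K26}]\label{old}
Let $0\le f\le f_H$ and $\varphi_0\le u_0\le u^*$, where $\Delta\varphi_0=f$ in $B_1$ and $\varphi_0=0$ on $\partial B_1$. Then, as $t\to\infty$,
\begin{enumerate}[(i)]
\item $\|u(t)\|_{L^\infty}=\frac{\mu_1}2t+\frac12\bigl(1+\frac1{\mu_1b_1}\bigr)\log t+O(1)$ if $f\not\equiv f_H$ (here $\mu_1>0$);
\item $\|u(t)\|_{L^\infty}=(t/2b_1)^{1/2}+O(\log t)$ if $f\equiv f_H$ (here $\mu_1=0$).
\end{enumerate}
\end{thm}

This leaves open the true size of the remainders, the forcing terms that are not between $0$ and $f_H$, and the global solutions that cross $u^*$. Our main result addresses all three. We call a global solution $u$ a \emph{threshold solution} if every initial value $v_0\ge u_0$ with $v_0\not\equiv u_0$ leads to blow-up in finite time (cf.\ \cite{QS}).

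\begin{thm}\label{main}
Assume \eqref{hyp}. Let $u$ be a global solution of \eqref{eq} which is radial or is not a threshold solution. Then there are an integer $k\ge1$ and a constant $C_u\in\R$ such that the following hold as $t\to\infty$.
\begin{enumerate}[(i)]
\item If $\mu_k>0$, then
\[
\|u(t)\|_{L^\infty}=\frac{\mu_k}2t+\frac12\Bigl(1+\frac1{\mu_kb_k}\Bigr)\log t+C_u+\frac1{2\mu_k}\Bigl(1+\frac1{\mu_kb_k}\Bigr)^2\frac{\log t}t+O(t^{-1}).
\]
\item If $\mu_k=0$, so that $k=1$, then
\[
\|u(t)\|_{L^\infty}=\Bigl(\frac t{2b_1}\Bigr)^{1/2}+\alpha_1-\frac{n_1\log t+C_u}{(2b_1t)^{1/2}}+O(t^{-1}),
\]
where the constant $\alpha_1$, defined in \eqref{defalphak}, depends only on $f$.
\end{enumerate}
Moreover, $k=1$ if and only if $u$ is not a threshold solution. If $u$ is radial, then $u(\cdot,t)-u^*$ has exactly $k-1$ zeros in $0<r<1$ for all large $t$. Every $k\ge1$ is attained by a radial solution.
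\end{thm}

\begin{remark}
For $f=f_h$ we have $\mu_k=j_k^2-h$ and $b_k=J_1(j_k)^2/8$, where $j_k$ is the $k$th positive zero of the Bessel function $J_0$. Thus, for $f=0$, the rates of radial global solutions are exactly
\[
\frac{j_k^2}2t+\Bigl(\frac12+\frac4{j_k^2J_1(j_k)^2}\Bigr)\log t+C_u+o(1),\qquad k=1,2,\dots.
\]
Non-radial threshold solutions are the only global solutions not covered by Theorem \ref{main}. We make no claim about their rates.
\end{remark}

By the next theorem, the solutions in Theorem \ref{old} belong to the case $k=1$.

\begin{thm}\label{thr}
Assume \eqref{hyp}. A global solution $u$ is not a threshold solution if and only if $u(\cdot,t)\le u^*$ for some $t\ge0$.
\end{thm}

The two cases of Theorem \ref{main} come from a single autonomous law for the height of the solution, valid to all orders. Let $W$ be the radial solution of $\Delta W+e^W=0$ in $\R^{10}$ with $W(0)=0$.

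\begin{thm}\label{law}
Let $u$ and $k$ be as in Theorem \ref{main}. There are $\delta>0$ and a smooth function $\alpha(t)\to\infty$ such that $\|u(t)\|_{L^\infty}=\alpha+O(e^{-\delta\alpha})$ and, for every $n\ge3$,
\begin{equation}\label{ode}
\alpha'=\frac{\mu_k}2+\frac{\beta_k}{\alpha-\alpha_k}+\sum_{i=3}^n\frac{c_{k,i}}{(\alpha-\alpha_k)^i}+O(\alpha^{-n-1}).
\end{equation}
The numbers $\alpha_k$ and $c_{k,i}$ depend only on $f$, $k$ and $i$, and $c_{k,3}=-n_k\beta_k(4\beta_k+\mu_k)$. In addition, with $a_0$ as in \eqref{defa},
\begin{align}
u&=\alpha+W(\sqrt\lambda\,e^{\alpha/2}r)+O(e^{-\delta\alpha})&&\text{for }r\le e^{-\alpha/3},\label{innerprof}\\
u^*-u&=\frac{a_0\,\alpha e^{-2\alpha}}{2\lambda^2\psi_k(0)}\bigl(r^{-4}\psi_k+o(1)\bigr)&&\text{in }C^1_{\rm loc}(\overline{B_1}\setminus\{0\}).\label{outerprof}
\end{align}
\end{thm}

\begin{remark}
Integrating $dt/d\alpha$ by means of \eqref{ode} gives an expansion of any length, in which the only free constant is a shift of time. In particular, if $u$ and $v$ have the same $k$, there is $\tau\in\R$ such that $\|u(t)\|_{L^\infty}-\|v(t+\tau)\|_{L^\infty}=O(t^{-n})$ for every $n$.
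\end{remark}

Let us describe the mechanism. For radial $u$, the function $\Psi=r^4(u^*-u)$ solves a two-dimensional equation $\Psi_t+\cA\Psi=-R$ with $R\ge0$, and it vanishes at the origin. Since the Green function is unbounded there, these two facts force $R$ to be small compared with $\Psi$, whatever the sign of $\Psi$. Hence one eigenfunction $\psi_k$ dominates. An energy argument then shows that no intersection with $u^*$ survives near the origin. After that, $R$ acts as a point sink up to exponentially small errors, and its strength satisfies a scalar convolution equation, which yields \eqref{ode}.

The picture of an inner and an outer region is that of \cite{DGLV,GK,K26}, but we do not use the super- and sub-solutions of \cite{K26}. Several tools are adapted from the theory of finite-time blow-up: dominance of one mode \cite{FK}, topological selection of initial data \cite{HV}, intersection comparison with special solutions \cite{Mat,Miz07}, and the weighted energy of \cite{GiKo}.

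Section 2 collects preliminary facts and defines the constants. Section 3 determines the outer behavior and constructs a solution for each $k$. Section 4 treats the inner region and proves Theorems \ref{thr}, \ref{law} and \ref{main}. The appendix contains a regularity lemma.

\section{Preliminaries}
We write $g\simeq h$ if $g/h$ lies between two positive constants. Constants may depend on $f$ and on the solution, but not on $t$. Put $s_\pm=\max\{\pm s,0\}$ and
\[
V=\lambda e^{u^*}=16r^{-2}+K\simeq r^{-2},\qquad F(s)=e^{-s}-1+s\ge0.
\]
Then $u^*=\log(16/\lambda r^2)+O(r^2)$, and the stationary equation gives $r\partial_ru^*\to-2$ as $r\to0$. The difference $\Phi=u^*-u$ satisfies
\begin{equation}\label{Phi}
\Phi_t-\Delta\Phi=V(1-e^{-\Phi})=V\Phi-VF(\Phi).
\end{equation}
While $u$ is bounded, $\Phi=-2\log r+O(1)$. So the origin is no obstacle when we bound $\Phi$ from below by the maximum principle.

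\subsection{Regular and singular stationary solutions}
Let $\Theta(y)=\log(16/y^2)-W(y)$ and $R_0(y)=16y^2F(\Theta(y))$ for $y>0$, and define
\begin{equation}\label{defa}
a_0=\int_0^\infty R_0\,y\,dy,\qquad a_1=-\int_0^\infty R_0\,y\log y\,dy.
\end{equation}
The following facts are classical (cf.\ \cite{JL}).

\begin{lem}\label{bubble}
We have $\Theta>0$ and $-4\Theta\le y\Theta'<0$. As $y\to\infty$, $R_0=O(y^{-4})$ and $y^4\Theta=a_0\log y+a_1+o(1)$, with $a_0>0$.
\end{lem}
\begin{proof}
The equation $-\Delta\Theta=16y^{-2}(1-e^{-\Theta})$ can be integrated in two ways:
\[
y^4\Theta=\int_0^y\log(y/s)R_0(s)s\,ds,\qquad -y^9\Theta'=16\int_0^y(1-e^{-\Theta})s^7ds.
\]
So $y^4\Theta$ is positive and increasing, and $\Theta$ decreases to $0$. In the variable $\log y$ the equation is autonomous, and its linearization at $0$ has the double root $-4$. Hence $\Theta=O(y^{-3})$, and the rest follows from the first formula.
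\end{proof}

\begin{lem}\label{noblow}
Let $u$ be a solution on $[t_0,T)$ with $T<\infty$. If $\Phi\ge\theta>0$ on the parabolic boundary of $B_\rho\times[t_0,T)$, then $u$ is bounded in this cylinder. In particular, a solution with $u_0\le u^*$ is global.
\end{lem}
\begin{proof}
By \eqref{Phi}, $\Phi\ge\theta$ in the cylinder. Then $(\partial_t-\Delta)(u-e^{-\theta}u^*)\le\|f\|_\infty$, so $u\le e^{-\theta}u^*+C$. Thus $e^u$ is dominated by a fixed function in $L^p(B_\rho)$ with $p>5$, and $u$ is bounded by linear theory. If $u_0\le u^*$, then $\Phi$ is nonnegative and supercaloric, and the first assertion applies with $\rho=1/2$ and any $t_0>0$.
\end{proof}

\subsection{The linearized operator and the constants $\alpha_k$, $n_k$}
For radial functions on $D$, we denote by $(\cdot,\cdot)$ the $L^2(D)$ product and by $\|\cdot\|_p$ the $L^p(D)$ norm. We also set $\|g\|=(|g|,\psi_1)$. The eigenfunction $\psi_j$ has $j-1$ zeros in $(0,1)$, all simple, and $|\psi_j|\le C_j\psi_1\simeq1-r$. The kernel of $S_t=e^{-t\cA}$ agrees with the Dirichlet heat kernel of $D$ up to a factor between $e^{-Ct}$ and $e^{Ct}$. Consequently,
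\begin{equation}\label{semi}
\begin{gathered}
\|S_tg\|\le\|g\|,\qquad |S_1g|\le C\|g\|\psi_1,\\
\|S_tg\|\le C_je^{-\mu_{j+1}t}\|g\|\quad\text{if }g\perp\psi_1,\dots,\psi_j.
\end{gathered}
\end{equation}
Let $G>0$ be the Green function of $\cA+1$ with pole at the origin. Near the origin, $G\simeq\log(1/r)$. Let $\chi_k$ be the radial solution of
\begin{equation}\label{chi}
(\cA-\mu_k)\chi_k=2\pi\bigl(\delta_0-\psi_k(0)\psi_k\bigr),\qquad\chi_k(1)=0,\qquad\chi_k\perp\psi_k.
\end{equation}
By elliptic regularity, $\chi_k+\log r\in C^1(\overline D)$. We define
\begin{equation}\label{defalphak}
g_k=\lim_{r\to0}(\chi_k+\log r),\qquad\alpha_k=\frac12-\log\lambda-\frac{2a_1}{a_0}-2g_k.
\end{equation}
Since $(\chi_k,\psi_j)=2\pi\psi_j(0)/(\mu_j-\mu_k)$ for $j\ne k$, we have
\begin{equation}\label{nk}
n_k=\frac{\|\chi_k\|_2^2}{2\pi}=\sum_{j\ne k}\frac{(\chi_k,\psi_j)\psi_j(0)}{\mu_j-\mu_k}\in(0,\infty).
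\end{equation}

\section{Outer behavior}
A bar over a function on $B_1$ denotes its mean over the sphere $|x|=r$. For a solution $u$, put
\[
\Psi=r^4\overline\Phi,\qquad R=r^4V\,\overline{F(\Phi)}\ge0,\qquad Q_j=(\Psi,\psi_j),\qquad m(t)=\|\Psi(t)\|.
\]
We regard $\Psi$ and $R$ as radial functions on $D$. By \eqref{Phi},
\begin{equation}\label{Psi}
\Psi_t+\cA\Psi=-R\quad\text{in }D,\qquad\Psi(1,t)=\Psi(0,t)=0.
\end{equation}
In particular,
\begin{equation}\label{modes}
Q_j'+\mu_jQ_j=-(R,\psi_j),\qquad\frac d{dt}(\Psi,G)=(\Psi,G)-(R,G).
\end{equation}

\subsection{Convergence to the singular solution}
\begin{lem}\label{basic}
Every global solution satisfies, for $t\ge1$ and $s>0$:
\begin{enumerate}[(i)]
\item $[S_s\Psi(t)](0)\ge0$, $Q_1(t)\ge0$ and $(\Psi(t),G)\ge0$;
\item $m(t+s)\le2m(t)$, and $m(t)\to0$ as $t\to\infty$;
\item $\Psi(t)\le Cm(t-1)\psi_1$ and $\int_t^{t+1}(R,G)\le Cm(t-1)$.
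\end{enumerate}
\end{lem}
\begin{proof}
Since $R\ge0$, we have $S_s\Psi(t)\ge\Psi(t+s)$. At the origin this is the first inequality in (i). The second follows on multiplying by $e^{\mu_1s}$ and letting $s\to\infty$, and the third on integrating against $e^{-s}ds$. Now \eqref{semi} and the second identity in \eqref{modes} give (iii).

The equation for $Q_1$ and $Q_1\ge0$ yield $\int_t^\infty\|R\|\le Q_1(t)\le m(t)$. So $m(t+s)\le2m(t)$ by Duhamel's formula. By Jensen's inequality, $R\ge r^4VF(r^{-4}\Psi)\ge c\min\{|\Psi|,\Psi^2\}$. Hence $m\to0$ along a sequence, and therefore as $t\to\infty$.
\end{proof}

For a radial solution, we set $\hat F(s)=\int_0^sF$, $\Lambda=\|\Psi_t\|_2+\|\Psi_+\|_\infty$ and
\[
P(r,t)=\int_0^r\log(r/s)R(s,t)s\,ds,\qquad\cE=\frac12(\cA\Psi,\Psi)+\int_Dr^8V\hat F(\Phi).
\]

\begin{lem}\label{radial}
Let $u$ be radial and global. Then $\cE'=-\|\Psi_t\|_2^2$, $\cE\ge0$, and
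\begin{equation}\label{PsiP}
|\Psi|\le C\Lambda,\qquad|\Psi-P|+r|\Psi_r-P_r|\le C\Lambda r.
\end{equation}
Moreover, $\Phi\to0$ locally uniformly in $\overline{B_1}\setminus\{0\}$ as $t\to\infty$.
\end{lem}
\begin{proof}
By \eqref{Psi}, $r(\Psi-P)_r=\int_0^r(\Psi_t-K\Psi)s\,ds$. Thus $|(\Psi-P)_r|\le C(\Lambda+\int_0^r\Psi_-\,ds)$. Since $\Psi_-\le|\Psi-P|$, Gronwall's inequality gives \eqref{PsiP}.

The formula for $\cE'$ follows from \eqref{Psi}, and so does
\[
\frac12\frac d{dt}\|\Psi\|_2^2=-2\cE+\int_Dr^8V\bigl(2\hat F(\Phi)-\Phi F(\Phi)\bigr).
\]
The function $2\hat F(s)-sF(s)=2-s-(2+s)e^{-s}$ is at least $s_-^3/6-s_+$. So the integral is at least $c\|\Psi_-\|_2^3-C\|\Psi_+\|_\infty$, and $\|\Psi_+\|_\infty\to0$ by Lemma \ref{basic}. If $\cE$ were negative at some time, we would get $\frac d{dt}\|\Psi\|_2^2\ge c(1+\|\Psi\|_2^3)$ for large $t$. This is impossible for a global solution. Hence $\cE\ge0$ and $\int_1^\infty\|\Psi_t\|_2^2<\infty$.

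By \eqref{PsiP}, there are $t_n\in[n,n+1]$ with $\|\Psi(t_n)\|_\infty\to0$. For almost every $\rho$ we have $\int_1^\infty\Psi_t(\rho,t)^2dt<\infty$, and therefore $\Psi(\rho,t)\to0$. So $\Phi$ tends to $0$ uniformly on the parabolic boundary of $(B_1\setminus B_\rho)\times[t_n,t_n+2]$. Comparison with an ordinary differential equation gives the same inside.
\end{proof}

We call a global solution \emph{admissible} if it is radial or if $u(\cdot,t)\le u^*$ for some $t$. In the second case we shift time so that $u_0\le u^*$. Then $\Phi\ge0$, and comparison with a smaller radial solution shows that again $\Phi\to0$ locally uniformly in $\overline{B_1}\setminus\{0\}$. In both cases $r^4\overline{|\Phi|}=|\Psi|$, so $R=o(1)|\Psi|$ in $\{r\ge\rho\}$ for each $\rho>0$. Hence $\|R\|\le C(R,G)/\log(1/\rho)+o(m)$ for small $\rho$, and Lemma \ref{basic} gives
\begin{equation}\label{small}
\int_t^{t+1}\|R(s)\|\,ds=o(m(t-1))\quad\text{as }t\to\infty.
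\end{equation}
Next we regard \eqref{Phi} as a linear equation with a locally bounded potential. Local parabolic estimates for this equation and its time derivatives give, for large $t$,
\begin{equation}\label{local}
\|\partial_t^j\Phi(t)\|_{C^{1,1/2}(\overline{B_1}\setminus B_\rho)}\le C_{j,\rho}\,m(t-1),\qquad j\ge0.
\end{equation}
The weight $\psi_1\simeq1-r$ in $m$ is harmless here, because the local maximum principle holds with an $L^q$ norm for every $q>0$.

\subsection{Selection of an eigenfunction}
We say that $u$ has \emph{mode} $k$ if $Q_k>0$ for large $t$ and, as $t\to\infty$,
\begin{equation}\label{defmode}
\|\Psi-Q_k\psi_k\|=o(Q_k),\qquad\frac{Q_k(t+s)}{Q_k(t)}\to e^{-\mu_ks}\quad\text{uniformly for }|s|\le1.
\end{equation}

\begin{lem}\label{dich}
An admissible solution either has a mode or satisfies $m=O(e^{-\nu t})$ for every $\nu$.
\end{lem}
\begin{proof}
Suppose that $\nu=\sup\{\nu':m=O(e^{-\nu't})\}$ is finite. Let $\Pi$ be the projection onto $\ker(\cA-\nu)$, which may be trivial. Choose $\gamma>0$ such that $|\mu_j-\nu|\ge2\gamma$ whenever $\mu_j\ne\nu$. Let a tilde denote multiplication by $e^{\nu t}$, and put
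\[
M(t)=\sup_{s\ge1}e^{-\gamma|t-s|}\tilde m(s).
\]
Then $M(s)\le e^{\gamma|t-s|}M(t)$. By the definition of $\nu$, $M$ is finite and $e^{\gamma t}M(t)\to\infty$. By \eqref{small}, $\int_t^{t+1}\|\tilde R\|=o(M(t))$. We integrate the components with $\mu_j>\nu$ from time $1$, and those with $\mu_j<\nu$ from infinity. This gives
\[
\|(1-\Pi)\tilde\Psi(t)\|\le Ce^{-2\gamma t}+C\int_1^\infty e^{-2\gamma|t-s|}\|\tilde R(s)\|\,ds=o(M(t)).
\]
Also $(\Pi\tilde\Psi)'=-\Pi\tilde R$. So for every $\eta>0$ there is $T$ such that
\begin{equation}\label{slow}
\|\tilde\Psi(s)-\Pi\tilde\Psi(t)\|\le\eta e^{\gamma|t-s|}M(t)\qquad\text{for }s,t\ge T.
\end{equation}
The times $s\le T$ contribute $O(e^{-\gamma t})=o(M(t))$ to the supremum defining $M(t)$. Therefore $M(t)\le\|\Pi\tilde\Psi(t)\|+\eta M(t)$ for large $t$. It follows that $\Pi\ne0$, so $\nu=\mu_k$ for some $k$, and that $M\simeq|\tilde Q_k|$. Now \eqref{slow} gives \eqref{defmode} with $o(|Q_k|)$ in place of $o(Q_k)$. Finally, $0\le[S_1\Psi(t)](0)=Q_k(e^{-\mu_k}\psi_k(0)+o(1))$, so $Q_k>0$.
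\end{proof}

\begin{prop}\label{exist}
For each $k\ge2$ there is a radial global solution of mode $k$.
\end{prop}
\begin{proof}
Fix $r_0$ with $\psi_k>0$ on $[0,r_0]$. Fix $0<\eta<\psi_k(r_0)/2$ and $L>1+\sup(u^*)_-$. For small $\delta>0$ and $c\in\R^{k-1}$ with $|c|\le\eta_1$, take
\[
u_0=\max\{u^*-\delta r^{-4}\psi^c,-L\}\in C^0(\overline{B_1}),\qquad\psi^c=\psi_k+\sum_{j<k}c_j\psi_j.
\]
In this proof, $o(\cdot)$ refers to $\delta\to0$ and is uniform in $t$ and $c$. The function $\delta\psi^c-\Psi(0)$ is nonnegative, is supported in $r\le C\delta^{1/4}$, and has $L^1$ norm $o(\delta)$. So $Q_k(0)=\delta(1+o(1))$ and $Q_j(0)=\delta(c_j+o(1))$ for $j<k$. Put
\[
\cD(t)=\sup_{r\le1}(\Psi/Q_k-\psi_k)_++\sup_{r\ge r_0}(\Psi/Q_k-\psi_k)_-.
\]
We fix $\eta_1$ so small that $\psi^c>0$ on $[0,r_0]$ and $\cD(0)<\eta$ for small $\delta$.

\emph{Step 1.} Consider an interval $[0,T]$ on which $\cD\le2\eta$ and $0<Q_k\le3\delta$. There $\Phi>0$ on $\partial B_{r_0}$, and hence in $B_{r_0}$. It follows that $|\Psi|\le CQ_k$, $\Phi\ge-1$ and $R\le Cr^{-6}Q_k^2$. Let $I\subset[0,T]$ be an interval of length at most $1$. By \eqref{modes}, $\int_I(R,G)\le C\max_IQ_k$. Splitting $D$ at $r=\delta^{1/8}$, we get $\int_I\|R\|_1=o(\max_IQ_k)$. With the equation for $Q_k$, this shows that for $0\le s\le1$ and $t+s\le T$,
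\begin{equation}\label{boot}
\int_t^{t+s}\|R\|_1=o(Q_k(t)),\qquad Q_k(t+s)=(e^{-\mu_ks}+o(1))Q_k(t).
\end{equation}
Recall that $\mu_k>0$. By \eqref{boot} and Lemma \ref{noblow}, as long as $\cD\le2\eta$ the solution continues to exist, with $0<Q_k\le2\delta$.

\emph{Step 2.} Let $\vartheta(t)=\min\{1,2-\eta^{-1}\max_{[0,t]}\cD\}$ until $\cD$ reaches $2\eta$, and let $\vartheta R=0$ afterwards. Define
\[
\mathcal T_j(c)=c_j-\delta^{-1}\Bigl(Q_j(0)-\int_0^\infty e^{\mu_js}(\vartheta R,\psi_j)\,ds\Bigr),\qquad j<k.
\]
By \eqref{boot}, the integrals converge uniformly in $c$ and $\mathcal T=o(1)$. The map $\mathcal T$ is continuous, because solutions depend continuously on $c$ and $\vartheta$ vanishes when $\cD$ reaches $2\eta$. By Brouwer's theorem it has a fixed point, and this point satisfies $c=o(1)$.

\emph{Step 3.} For this $c$, suppose that $\cD$ reaches $\eta$ at a first time $T$. For $t\le T$ and $j<k$, \eqref{modes} and \eqref{boot} give
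\[
Q_j(t)=\int_t^\infty e^{\mu_j(s-t)}(\vartheta R,\psi_j)\,ds=o(Q_k(t)).
\]
By Duhamel's formula, \eqref{semi} and \eqref{boot}, the part of $\Psi(t)$ orthogonal to $\psi_1,\dots,\psi_k$ also has norm $o(Q_k(t))$. Hence $\|\Psi/Q_k-\psi_k\|=o(1)$ on $[0,T]$. Put $t'=(T-1)_+$ and write
\[
\Psi(T)=S_{T-t'}\Psi(t')-\int_{t'}^TS_{T-s}R(s)\,ds.
\]
The first term is at most $Q_k(T)(\psi_k+o(1))$ in $D$, and equals $Q_k(T)(\psi_k+o(1))$ for $r\ge r_0$. This follows from \eqref{semi} if $T\ge1$, and from the form of $\Psi(0)$ if $T<1$. The integral is nonnegative. For $r\ge r_0$ it is $o(Q_k(T))$, because the heat kernel is bounded for sources in $r\le r_0/2$, while $R\le CQ_k^2$ elsewhere. Thus $\cD(T)=o(1)$, a contradiction.

So the solution is global, $m\simeq Q_k$, and $Q_k$ decays at most exponentially. By Lemma \ref{dich} it has a mode, which must be $k$.
\end{proof}

We shall use the following form of Sturm's theorem \cite{Ang,CP}. Let $z\not\equiv0$ be a radial solution of $z_t=\Delta z+qz$, with $q$ bounded and $z=0$ on $\partial B_1$. The domain is either $B_1$, or $B_1\setminus B_\rho$ with $z\ne0$ on $\partial B_\rho$. Then the number of zeros of $r\mapsto z(r,t)$ is finite for positive times and nonincreasing. Outside a discrete set of times, all zeros with $r>0$, including $r=1$, are simple.

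\begin{prop}\label{outer}
Every admissible solution has a mode $k$, and
\begin{equation}\label{C1}
\Phi/Q_k\to r^{-4}\psi_k\quad\text{in }C^1_{\rm loc}(\overline{B_1}\setminus\{0\}),\qquad|\Phi-\overline\Phi|\le Ce^{-8t}Q_kr^{-4}
\end{equation}
for large $t$. If $u_0\le u^*$, then $k=1$.
\end{prop}
\begin{proof}
Let $u$ be radial, and suppose that $m$ decays faster than every exponential. Choose $t_0>0$ such that all zeros of $\Phi(\cdot,t_0)$ in $(0,1]$ are simple, and let $n$ be their number in $(0,1)$. Let $v$ be a radial solution of mode $n+2$. By \eqref{local}, $v(\tau)\to u^*$ in $C^1_{\rm loc}(\overline{B_1}\setminus\{0\})$. Since $v_t-\Delta v\ge-\|f\|_\infty$, we also have $\liminf_{\tau\to\infty}\inf_{B_\rho}v(\tau)\ge u^*(\rho)-\|f\|_\infty$, which exceeds $\max u(t_0)$ for small $\rho$. So $v(\tau)-u(t_0)$ has exactly $n$ zeros in $[0,1)$ if $\tau$ is large. On the other hand, as $s\to\infty$, a multiple of $r^4(u(t_0+s)-v(\tau+s))$ converges in the norm $\|\cdot\|$ to $\psi_{n+2}$, which changes sign $n+1$ times. This contradicts Sturm's theorem. Hence $u$ has a mode.

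Now let $u_0\le u^*$. The radial solution with initial value $\max_{|x|=r}u_0$ lies between $u$ and $u^*$, so $m$ decays at most exponentially. Thus $u$ has a mode, and $k=1$ because $\Psi\ge0$. For a unit vector $e$, the function $z(x,t)=u(x,t)-u(x-2(x\cdot e)e,t)$ solves $z_t=\Delta z+qz$ with $q\le V$. It vanishes on the boundary of the half ball $B_1\cap\{x\cdot e>0\}$. There the function $Z=e^{-(\mu_1+9)t}r^{-5}\psi_1(r)\,x\cdot e$ satisfies
\[
(\partial_t-\Delta-V)Z=9(r^{-2}-1)Z\ge0.
\]
At $t=1$ we have $|z|\le CZ$ with $C$ independent of $e$, and this persists. Since $Q_1\ge ce^{-(\mu_1+1)t}$, the inequality in \eqref{C1} follows.

In both cases, the convergence in \eqref{C1} now follows from \eqref{defmode} and \eqref{local}.
\end{proof}

\subsection{Absence of intersections near the origin}
Proposition \ref{outer} still allows zeros of $\Phi$ that approach the origin. We now exclude them.

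\begin{prop}\label{pos}
For every admissible solution there are $r_0,T>0$ such that $\Phi>0$ in $\overline{B_{r_0}}\times[T,\infty)$.
\end{prop}
\begin{proof}
We may assume that $u$ is radial. Let $k$ be its mode and $Q=Q_k$.

\emph{Step 1. Times with small dissipation.} By Lemma \ref{basic}, \eqref{small} and \eqref{local}, the quantities $\|\Psi_+\|_\infty$, $\|\Psi\|_1$ and $\int_t^{t+1}\|R\|_1$ are $O(Q)$. As $\cE\ge0$, we can choose $t_n\in[n,n+1]$ with $\|R(t_n)\|_1\le CQ(n)$ and $\|\Psi_t(t_n)\|_2^2\le2\cE(n)$. We use $\hat F(s)\le s_+F(s)$, \eqref{Psi} and \eqref{PsiP} to get, at time $t_n$,
\[
\cE\le\|\Psi_t\|_2\|\Psi\|_2+\|\Psi\|_\infty\|R\|_1\le C(\|\Psi_t\|_2+Q)^{3/2}Q^{1/2}.
\]
So $e_n=\cE(n)/Q(n)^2$ satisfies $e_{n+1}\le C(1+e_n)^{3/4}$, and is therefore bounded. Thus, at the times $t_n$,
\begin{equation}\label{good}
\|\Psi_t\|_2\le C_1Q,\qquad|\Psi-P|+r|\Psi_r-P_r|\le C_1Qr.
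\end{equation}
In Steps 2 and 3, all functions are evaluated at $t_n$ with $n$ large.

\emph{Step 2. The nonlinear scale.} Fix $\theta\in(0,1)$ such that $17F(s)\le|s|/4$ for $|s|\le\theta$. Fix a small $r_0<1/2$ such that $15\le r^2V\le17$ and $\psi_k\ge\psi_k(0)/2$ on $(0,r_0]$. Let $\sigma=\sigma_n$ be the largest $r\le r_0$ with $|\Phi(r)|=\theta$. Then $\sigma_n\to0$. The function $P$ is nonnegative, increasing and convex in $\log r$, so
\begin{equation}\label{convex}
rP_r(r)\le P(2r)/\log2.
\end{equation}
On $[\sigma,r_0]$ we have $(r\partial_r)^2P=r^2R\le|\Psi|/4\le(P+C_1Qr)/4$. For $2\sigma\le r\le r_0$, we integrate this inequality from $r/2$ to $r_0$ and obtain
\[
P(r_0)\le C_2(r_0/r)^{1/2}P(r)+C_1Qr_0,
\]
with an absolute constant $C_2$. By \eqref{C1} and \eqref{good}, $P(r_0)\ge(\psi_k(0)/3-C_1r_0)Q$. So, if $r_0$ was chosen small enough,
\[
P(r)\ge\frac{\psi_k(0)}{4C_2}Q\,(r/r_0)^{1/2}\ge2C_1Qr,\qquad\Psi(r)\ge\frac{P(r)}2>0\qquad(2\sigma\le r\le r_0).
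\]
At $r=2\sigma$ this gives $\sigma^4\ge cQ\sigma^{1/2}$. Hence $\iota_n:=C_1Q\sigma^{-3}\to0$.

\emph{Step 3. The limit profile.} Put $\Phi_n(y)=\Phi(\sigma y)$ and $P_n(y)=\sigma^{-4}P(\sigma y)$. By \eqref{good}, $|y^4\Phi_n-P_n|\le\iota_ny$. Since $F(s)\ge(s-1)_+$, we have for $y\le1$
\[
(y\partial_y)^2P_n\ge4(y^4\Phi_n-y^4)\ge4P_n-8y.
\]
Also $P_n(0)=0$ and $P_n(1)\le2$. By the maximum principle, $P_n\le3y$ on $(0,1]$. For $1\le y\le r_0/\sigma$ we have $P_n\le y^4+y$. Then \eqref{good} and \eqref{convex} give
\begin{equation}\label{dom}
\Phi_n\ge-\iota_ny^{-3},\qquad|\Phi_n|+y|\Phi_n'|\le C(1+y^{-3})\qquad\text{for }y\le r_0/(2\sigma).
\end{equation}
The rescaled time derivative $\sigma^2\Phi_t(\sigma\,\cdot)$ has norm $C\sigma^{-3}\|\Psi_t\|_2\le C\iota_n$ in $L^2(B_{1/\sigma})$. So a subsequence of $\Phi_n$ converges in $C^1_{\rm loc}(0,\infty)$ to a solution $\Phi_\infty\ge0$ of $-\Delta\Phi_\infty=16y^{-2}(1-e^{-\Phi_\infty})$. It is positive, because $\Phi_\infty(1)=\theta$. By \eqref{dom} there is no flux at the origin, so
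\[
-y\Phi_\infty'=16y^{-8}\int_0^y(1-e^{-\Phi_\infty})s^7ds\in(0,2].
\]
For $y\le1$ it follows that $\Phi_\infty\ge\theta$, and then that $-y\Phi_\infty'\ge2(1-e^{-\theta})$. Hence $\Phi_\infty\to\infty$ as $y\to0$.

\emph{Step 4. Smaller scales.} Let $\zeta\in C_c^\infty(B_1)$ be radial with $\zeta=1$ on $B_{1/2}$. By \eqref{local}, $U=\zeta u+\log\lambda$ solves $U_t=\Delta U+e^U+g$ in $\R^{10}$, with $g$ bounded uniformly for large $t$. For $\eta\in(0,1)$, put $\tau_0=\eta^2\sigma^2$ and $T=t_n+\tau_0$, and define $w$ and $\av\cdot$ as in Lemma \ref{reg}. As $n\to\infty$,
\[
w(y,s_0)\to\log(16/y^2)-\Phi_\infty(\eta y)\quad\text{in }C^1_{\rm loc}(0,\infty).
\]
By \eqref{dom} and \eqref{local}, $w_+(y,s_0)+y|w_y(y,s_0)|\le C_\eta(1+y^{-3})$ for all $y>0$. By Fatou's lemma, at $s=s_0$,
\[
\limsup_{n\to\infty}\av{w_y^2}\le\av{4y^{-2}}=\tfrac14,\qquad\limsup_{n\to\infty}\av w\le\av{\log(16/y^2)}-\av{\Phi_\infty(\eta y)}.
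\]
The last expression tends to $-\infty$ as $\eta\to0$. So Lemma \ref{reg} applies if we fix $\eta$ small and then $n$ large. It gives $y_0\in[1,2]$ such that
\[
\Phi\ge\log(r^2V/y_0^2)>0\qquad\text{on the curve }r=y_0\sqrt{T-t},\quad t_n\le t<T.
\]
By Steps 2 and 3, $\Phi(\cdot,t_n)>0$ on $[\eta\sigma,r_0]$. By \eqref{C1}, $\Phi(r_0,t)>0$ for $t\ge t_n$. The maximum principle between the curve and $r=r_0$ shows that $\Phi(\cdot,T)\ge0$ in $B_{r_0}$. Therefore $\Phi>0$ in $\overline{B_{r_0}}$ for all $t>T$.
\end{proof}

\section{Grow-up rate}
\subsection{Inner behavior}
In this subsection, $u$ is an admissible solution of mode $k$, $Q=Q_k$, and $t$ is large. We take $r_0$ as in Proposition \ref{pos}, with $\psi_k>0$ on $[0,r_0]$.

\begin{lem}\label{der}
For every $j\ge1$, $|\partial_t^j\Phi|\le C_j\Phi$ in $B_{r_0}$.
\end{lem}
\begin{proof}
Let $\mathcal N=\partial_t-\Delta-Ve^{-\Phi}$. Its potential $\lambda e^u$ is bounded on bounded time intervals. By \eqref{Phi},
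\[
\mathcal N\Phi=Ve^{-\Phi}(e^\Phi-1-\Phi),\qquad\mathcal N\partial_t^j\Phi=Ve^{-\Phi}p_j(\partial_t\Phi,\dots,\partial_t^{j-1}\Phi),
\]
where $p_1=0$ and $p_j$ is a polynomial whose terms have degrees between $2$ and $j$. By induction on $j$, we get $\mathcal N(C_j\Phi\pm\partial_t^j\Phi)\ge0$ for large $C_j$. On the parabolic boundary, the asserted bound follows from \eqref{local}, \eqref{C1} and Proposition \ref{pos}. The maximum principle completes the proof.
\end{proof}

In particular, there is $C_0>0$ such that, at each time,
\begin{equation}\label{ell}
|\Delta\Phi+16r^{-2}(1-e^{-\Phi})|\le C_0\Phi\quad\text{in }B_{r_0}.
\end{equation}

\begin{lem}\label{ratio}
Let $\rho\le r_0$, $C_0\rho^2\le1/2$, $\ep>0$ and $h=\Phi/\Theta(r/\ep)$. If $h_1\le h\le h_2$ on $\partial B_\rho$ for constants $0<h_1\le1\le h_2$, then
\[
h_1(1-C_0\rho^2)\le h\le h_2(1+C_0\rho^2)\quad\text{in }B_\rho.
\]
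\end{lem}
\begin{proof}
Write $\Theta$ for $\Theta(r/\ep)$, and let $\cM h=-\Theta^{-2}\operatorname{div}(\Theta^2\nabla h)$. The function $q(s)=(1-e^{-s})/s$ is decreasing, and \eqref{ell} reads
\[
\bigl|\cM h-16r^{-2}h\,(q(h\Theta)-q(\Theta))\bigr|\le C_0h.
\]
So $\cM h\le C_0h$ where $h\ge1$, and $\cM h\ge-C_0h$ where $h\le1$. By Lemma \ref{bubble}, $\cM(-r^2)=20+4r\partial_r\Theta/\Theta\ge4$.

Let $p=1+C_0(\rho^2-r^2)$ and suppose that $L=\sup h/p>h_2$. Since $h\to1$ at the origin, the supremum is attained at an interior point other than the origin. At this point $4C_0L\le L\cM p\le\cM h\le C_0Lp$, which is absurd. The lower bound follows in the same way with $p=1-C_0(\rho^2-r^2)$.
\end{proof}

Fix $r_1\le r_0$ with $C_0r_1^2\le1/2$. We define $a(t)$, $\ep(t)$ and $\alpha(t)$ by
\begin{equation}\label{defal}
a=\int_0^1R\,r\,dr=a_0\ep^4,\qquad\alpha=-\log(\lambda\ep^2).
\end{equation}

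\begin{prop}\label{inner}
There is $\delta>0$ such that the following hold.
\begin{enumerate}[(i)]
\item $\alpha\to\infty$, $Q\simeq a\alpha$, and $\Phi\simeq\Theta(r/\ep)$ in $B_{r_1}$.
\item For radial $\varphi\in C^{1/2}(\overline D)$, we have $|(R,\varphi)-2\pi a\varphi(0)|\le Ca\ep^\delta\|\varphi\|_{C^{1/2}}$. Moreover,
\[
(R,-\log r)=2\pi a\bigl(-\log\ep+a_1/a_0+O(\ep^\delta)\bigr).
\]
\item $\|u\|_{L^\infty}=\alpha+O(\ep^\delta)$, and $u=\alpha+W(r/\ep)+O(\ep^\delta)$ for $r\le e^{-\alpha/3}$.
\item For every $j\ge0$, $\|\partial_t^jR\|_1\le C_ja$ and $\|\partial_t^jR\log r\|_1+\|\partial_t^j\Psi\|_\infty\le C_ja\alpha$. In particular, $\alpha'$ and all its derivatives are bounded.
\end{enumerate}
\end{prop}
\begin{proof}
The exponent $\delta$ may decrease from line to line. Define $\ep_0$ by $\Theta(r_1/\ep_0)=\overline\Phi(r_1)$. By \eqref{C1} and Lemmas \ref{bubble} and \ref{ratio}, $Q\simeq\ep_0^4\log(1/\ep_0)$ and $\Phi\simeq\Theta(r/\ep_0)$ in $B_{r_1}$. Hence $|\Phi|\le CQr^{-4}$ in $B_1$.

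Next, put $\rho=\ep_0^{1/2}$ and define $\ep_1$ by $\Theta(\rho/\ep_1)=\overline\Phi(\rho)\simeq Q\rho^{-4}$. Then $\ep_1\simeq\ep_0\ge e^{-Ct}$. By \eqref{C1}, $\Phi=\overline\Phi\,(1+O(e^{-8t}))$ on $\partial B_\rho$. So Lemma \ref{ratio} gives
\begin{equation}\label{sharp}
\Phi=\Theta(r/\ep_1)(1+O(\ep_1^\delta))\quad\text{in }B_\rho.
\end{equation}
We also have
\begin{equation}\label{Fder}
s^i|F^{(i)}(s)|\le C_iF(s)\qquad\text{for }s>0,\ i\ge1.
\end{equation}
Therefore $R=\ep_1^2R_0(r/\ep_1)(1+O(\ep_1^\delta))$ for $r\le\rho$. For $r\ge\rho$ we have $R\le CQ^2r^{-6}$, so $\int_\rho^1R\log(e/r)\,r\,dr=O(\ep_1^5)$. It follows that $\ep=\ep_1(1+O(\ep_1^\delta))$, which gives (i). Since $R_0=O(y^{-4})$, we also obtain (ii).

Let $v(y)=u(\ep_1y)+\log(\lambda\ep_1^2)-W(y)$. By \eqref{sharp}, $|v|\le C\ep^\delta(1+\Theta)$ for $|y|\le\rho/\ep_1$. By Lemma \ref{der}, both $v$ and
\[
\Delta v=e^W(1-e^v)+\ep_1^2(u_t+f)
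\]
are $O(\ep^\delta)$ in $L^6(B_2)$. So $v=O(\ep^\delta)$ uniformly for $|y|\le1$, and hence for $|y|\le\rho/\ep_1$. Outside $B_\rho$ we have $|u|\le\alpha/2+C$. As $W\le W(0)=0$ and $u$ is bounded below, this proves (iii).

Finally, Lemma \ref{der} and \eqref{Fder} give $|\partial_t^jR|\le C_jR$ and $|\partial_t^j\Psi|\le C_j\Psi$ for $r\le r_0$. For $r\ge r_0$, \eqref{local} gives $|\partial_t^jR|\le C_jQ^2$ and $|\partial_t^j\Psi|\le C_jQ$. With (i) and (ii), this proves (iv).
\end{proof}

\subsection{Proof of Theorem \ref{thr}}
Suppose that $u(t_0)\le u^*$. Then $\Phi(t_0+1)\ge c(1-r)$ by the Hopf lemma. By continuous dependence, the solution with initial value $u_0+\eta$ lies below $u^*$ at time $t_0+1$ if $\eta>0$ is small. It is global by Lemma \ref{noblow}. So $u$ is not a threshold solution.

Conversely, let $v$ be a global solution with $v_0\ge u_0$ and $v_0\not\equiv u_0$. After a shift of time, $u_0$ and $v_0$ are $C^1$, vanish on $\partial B_1$, and satisfy $v_0-u_0\ge c(1-r)$. Take $L$ so large that $-L(1-r^2)\le\min\{u_0,u^*\}$. For $\theta\in[0,1]$, let $u^\theta$ be the solution with initial value $(1-\theta)v_0-\theta L(1-r^2)$. It is global, and $u\le u^\theta$ for small $\theta>0$. Convex combinations of solutions are supersolutions, so $\Phi^\theta=u^*-u^\theta$ is concave and nondecreasing in $\theta$. The same is then true of
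\[
\omega(\theta)=\liminf_{t\to\infty}\ \inf_{B_1\setminus\{0\}}\frac{\Phi^\theta}{\Phi^1}\in[-\infty,1],
\]
and $\omega(1)=1$. We claim that, for $\theta\in(0,1]$,
\[
\text{(a) }\ \omega(\theta)>-\infty;\qquad\text{(b) }\ \omega(\theta)>0\ \text{ implies }\ \omega(\theta)\ge\theta/8.
\]
By (a), $\omega$ is continuous on $(0,1]$. By (b), it is then positive there. So $u\le u^\theta\le u^*$ for small $\theta$ and large $t$, as required.

\emph{Proof of (b).} If $\omega(\theta)>0$, then $u^\theta$ is admissible and has mode $1$. By concavity and Lemma \ref{basic}(i) for $v$, we have $Q_1^\theta\ge\theta Q_1^1$. Fix $\rho$ so small that Lemma \ref{ratio} applies to both $u^\theta$ and $u^1$. By \eqref{C1}, $\Phi^\theta\ge\theta\Phi^1/2$ for $r\ge\rho$ and large $t$. Define $\ep'$ by $\Theta(\rho/\ep')=\Phi^1(\rho)$. Lemma \ref{ratio} gives $\Phi^\theta\ge\theta\,\Theta(r/\ep')/4\ge\theta\Phi^1/8$ in $B_\rho$.

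\emph{Proof of (a).} We use a variant of the concave transformation of \cite{BCMR}. For $\eta\in(0,1)$, a direct computation shows that $-\log((1-\eta)e^{-v}+\eta e^{-u^1})$ is a supersolution of \eqref{eq}. If $\eta$ is small, it lies above $u^\theta$ at $t=0$. Hence $u^\theta\le u^1-\log\eta$. So $z=(\Phi^\theta)_-$ is bounded, and by \eqref{Phi} it is a subsolution of $z_t=\Delta z+Cr^{-2}z$. Since $(\Phi^\theta)_+\le\Phi^1$, Lemma \ref{basic}(i) for $u^\theta$ gives, at all large times,
\begin{equation}\label{kap}
[S_s(r^4\overline z)](0)\le[S_s\Psi^1](0)\quad(s>0),\qquad\|r^4\overline z\|\le Q_1^1.
\end{equation}
Let $\ep$ and $r_1$ belong to $u^1$, with $r_1\le1/4$. By Proposition \ref{inner}, $\Psi^1\le C\ep^4\log(2+r/\ep)$ in $D$, and $\ep(t')\simeq\ep(t)$ for $|t-t'|\le1$.

We show that $z\le C\Phi^1$ at every point $x$. Put $\rho=|x|$. If $\rho\le\ep$, this holds because $\Phi^1\ge c$. If $\rho\ge r_1$, local estimates up to the boundary and \eqref{kap} give $z\le CQ_1^1(1-\rho)\le C\Phi^1$. If $\ep\le\rho\le r_1$, we use the local maximum principle at scale $\rho$, the Gaussian bounds for the kernel of $S_{\rho^2}$, and \eqref{kap}:
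\[
z(x,t)\le C\rho^{-4}\sup_{t-\rho^2\le t'\le t}[S_{\rho^2}(r^4\overline z(t'))](0)\le C\rho^{-4}\ep^4\log(2+\rho/\ep)\le C\Phi^1(x,t).
\]
This proves (a) and the theorem. \qed

\subsection{Proof of Theorem \ref{law}}
By Theorem \ref{thr}, $u$ is admissible. Let $k$ be its mode, and define $\alpha$ by \eqref{defal}. The formula for $\|u\|_{L^\infty}$ and \eqref{innerprof} are contained in Proposition \ref{inner}. We write $\mu=\mu_k$, $\beta=\beta_k$, $Q=Q_k$ and $\xi=\alpha-\alpha_k$, and a tilde denotes multiplication by $e^{\mu t}$.

We have $\tilde a\simeq\tilde Q/\alpha$, and $\alpha$ is Lipschitz. So \eqref{defmode} shows that, for every $\eta>0$, $n\ge0$ and all large $s,t$,
\begin{equation}\label{vary}
\tilde a(s)\xi(s)^{-n}\le C_{\eta,n}\,e^{\eta|t-s|}\,\tilde a(t)\xi(t)^{-n}.
\end{equation}
We extend $\tilde a$ from large times to a smooth positive function on $\R$ that is constant near $-\infty$. We write $g\equiv h$ if $g-h$ and each of its derivatives are $O(\tilde a\xi^{-n})$ for every $n$. By interpolation on unit intervals, it is enough for this that $g-h=O(\tilde a\ep^\delta)$ for some $\delta>0$ and that each derivative of $g-h$ is $O(\tilde a\xi)$. Below, the second condition always follows from Proposition \ref{inner}(iv).

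\emph{Step 1. A scalar equation.} Let $Y=(\tilde\Psi,\chi_k)$. By \eqref{Psi} and \eqref{chi}, $Y'=2\pi\psi_k(0)\tilde Q-(\tilde R,\chi_k)$. Proposition \ref{inner}(ii) and \eqref{defalphak} give
\begin{equation}\label{red1}
\tilde Q'\equiv-2\pi\psi_k(0)\tilde a,\qquad Y'\equiv2\pi\psi_k(0)\tilde Q-\pi\tilde a\,(\xi+\tfrac12).
\end{equation}
To compute $Y$ in a second way, put
\[
\Gamma_s=\begin{cases}\phantom{-}\sum_{j>k}e^{-(\mu_j-\mu)s}(\chi_k,\psi_j)\psi_j&(s>0),\\-\sum_{j<k}e^{-(\mu_j-\mu)s}(\chi_k,\psi_j)\psi_j&(s<0),\end{cases}\qquad\kappa(s)=\Gamma_s(0).
\]
Since $\chi_k\in L^2(D)$, the smoothing estimate from $L^2$ to $C^{1/2}$ gives $\|\Gamma_s\|_{C^{1/2}}\le C(1+|s|^{-3/4})e^{-\gamma|s|}$ for some $\gamma>0$. By \eqref{nk}, $\int_\R\kappa=n_k$. As in Lemma \ref{dich}, we integrate the higher components from a fixed large time $T$ and the lower ones from infinity. This yields
\[
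Y(t)=-\int_T^\infty(\tilde R(s),\Gamma_{t-s})\,ds+O(e^{-\gamma t}).
\]
Now we apply Proposition \ref{inner}(ii), with $\delta$ so small that $\delta\sup|\alpha'|<\gamma/2$, and \eqref{vary}. The result is
\begin{equation}\label{red2}
Y\equiv-2\pi\,\kappa*\tilde a.
\end{equation}
In particular $Y'=O(\tilde a)$, so $2\psi_k(0)Q=a(\alpha+O(1))$ by \eqref{red1}. Together with \eqref{C1}, this proves \eqref{outerprof}.

We differentiate the second relation in \eqref{red1} and insert the first one and \eqref{red2}. By \eqref{defb},
\[
\bigl(\tilde a\,(\xi+\tfrac12)\bigr)'+\frac{\tilde a}{2b_k}\equiv2\kappa*\tilde a''.
\]
Let $\cO_n$ be the class of smooth functions that are $O(\xi^{-n})$ together with each of their derivatives. Put $p=-\tilde a'/\tilde a=2\xi'-\mu$ and $\cF=(\kappa*\tilde a'')/\tilde a$. The last relation becomes
\begin{equation}\label{red}
p\,\xi-2\beta+2\cF\in\cO_n\qquad\text{for every }n.
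\end{equation}

\emph{Step 2. Expansion to all orders.} We know that $p\in\cO_0$, and hence $1/\xi\in\cO_1$. By \eqref{vary}, $\cF\in\cO_0$. So $p\in\cO_1$ by \eqref{red}.

Let $\cP_n$ be the class of functions $\Sigma(1/\xi)+g$, where $g\in\cO_n$ and $\Sigma$ is a polynomial without constant term that is the same for all solutions of mode $k$. We have shown that $p\in\cP_1$. Suppose that $p\in\cP_n$. The functions $q_j=\tilde a^{(j)}/\tilde a$ satisfy $q_1=-p$ and $q_{j+1}=q_j'-pq_j$, and $(1/\xi)'=-(\mu+p)/(2\xi^2)$. So $q_j\in\cP_n$, with a polynomial part divisible by $\xi^{-j}$. In particular, $q_j\in\cO_{\min\{j,n\}}$. Let $\kappa_i=\int_\R\kappa(s)(-s)^i\,ds/i!$. By Taylor's formula and \eqref{vary}, the $j$th derivative of $\kappa*\tilde a''-\sum_{i<n}\kappa_i\tilde a^{(i+2)}$ is bounded by
\[
\int_\R|\kappa(s)||s|^n\sup_{|t'-t|\le|s|}|\tilde a^{(n+2+j)}(t')|\,ds\le C\tilde a\xi^{-n}.
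\]
Therefore
\begin{equation}\label{taylor}
\cF-\sum_{i<n}\kappa_iq_{i+2}\in\cO_n.
\end{equation}
Thus $\cF\in\cP_n$, and $p\in\cP_{n+1}$ by \eqref{red}. By induction, $\alpha'=(\mu+p)/2$ has an expansion to all orders in $1/\xi$, with coefficients determined by $f$ and $k$.

It remains to compute the first coefficients. By \eqref{taylor}, $\cF-n_kq_2\in\cO_3$, and in particular $\cF\in\cO_2$. So $p-2\beta/\xi\in\cO_3$ by \eqref{red}. Hence $q_2=p^2-p'=\beta(4\beta+\mu)\xi^{-2}+O(\xi^{-3})$. Using \eqref{red} once more, we get
\begin{equation}\label{three}
\xi'=\frac\mu2+\frac\beta\xi-\frac{n_k\beta(4\beta+\mu)}{\xi^3}+O(\xi^{-4}).
\end{equation}
This completes the proof. \qed

\subsection{Proof of Theorem \ref{main}}
Let $k$ be the mode of $u$. By \eqref{three}, $\xi\ge c\sqrt t$. So $\|u\|_{L^\infty}=\xi+\alpha_k+O(e^{-c\sqrt t})$.

If $\mu>0$, then \eqref{three} gives first $\xi=\mu t/2+O(\log t)$, then $\xi=\mu t/2+(2\beta/\mu)\log t+O(1)$, and then
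\[
\xi'=\frac\mu2+\frac{2\beta}{\mu t}-\frac{8\beta^2}{\mu^3}\frac{\log t}{t^2}+O(t^{-2}).
\]
Since $4\beta/\mu=1+1/(\mu b_k)$, integration yields (i).

If $\mu=0$, then $(\xi^2)'=2\beta-8n_1\beta^2\xi^{-2}+O(\xi^{-3})$. This gives first $\xi^2=2\beta t+O(\log t)$, and then
\[
\xi^2=2\beta\,(t-2n_1\log t-2C_u)+O(t^{-1/2})
\]
for some constant $C_u$. Since $2\beta=1/(2b_1)$, taking the square root yields (ii).

If $u$ is radial, then $\Phi$ has exactly $k-1$ zeros in $(0,1)$ for large $t$, by \eqref{C1} and Proposition \ref{pos}. Together with Proposition \ref{outer}, this shows that an admissible solution has mode $1$ if and only if it eventually lies below $u^*$. By Theorem \ref{thr}, this means that it is not a threshold solution. Finally, any radial $u_0\le u^*$ gives $k=1$, and Proposition \ref{exist} gives every $k\ge2$. \qed

\appendix
\section{A regularity lemma}
For a radial function $h=h(y)$ on $\R^{10}$, let $\av h=\int_0^\infty h\varrho\,dy$, where $\varrho=cy^9e^{-y^2/4}$ is normalized by $\av1=1$. The next lemma uses the similarity variables and the energy of Giga and Kohn \cite{GiKo}.

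\begin{lem}\label{reg}
There is an absolute constant $M_0$ with the following property. Let $U$ be a radial solution of $U_t=\Delta U+e^U+g$ in $\R^{10}\times[T-\tau_0,T]$, where $\tau_0\|g\|_{L^\infty}\le1/4$. Assume that $U,\nabla U,\nabla^2U,U_t,\nabla U_t$ are bounded and continuous. Put
\[
w(y,s)=U(e^{-s/2}y,T-e^{-s})-s,\qquad s\ge s_0=-\log\tau_0.
\]
If $\av{w_y^2}\le1$ and $\av w\le-M_0$ at $s=s_0$, then there is $y_0\in[1,2]$ such that $w(y_0,s)\le0$ for all $s\ge s_0$.
\end{lem}
\begin{proof}
All constants $C$ in this proof are absolute. Let $z=\varrho^{-1}(\varrho w_y)_y+e^w$. Then $w_s=z-1+\gamma$, where $|\gamma|\le e^{s_0-s}/4$. We write
\[
\ell=\av w,\qquad A=\av{w_y^2},\qquad B=\av{e^w}=\av z,\qquad Z=\av{z^2},\qquad E=A/2-B.
\]
The Gaussian Poincar\'e inequality says that $\av{(w-\ell)^2}\le2A$.

\emph{Step 1. Estimates at a fixed time.} Let $h=\varrho\int_y^1\varrho^{-1}$. Then $h\varrho'-h'\varrho=\varrho$, and both $h$ and $h\varrho'/\varrho$ are bounded on $(0,\infty)$. Multiplying the definition of $z$ by $hw_y\varrho$, we get the Pohozaev identity
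\[
A/2=\av{zhw_y}+\av{e^w(2h\varrho'/\varrho-1)}.
\]
Hence $A\le C(Z+B)$. Multiplying by $(w-\ell)\varrho$ instead, we get
\[
\av{(w-\ell)e^w}=A+\av{z(w-\ell)}\le C(Z+B).
\]
For every $L$ we have $Le^w\le(w-\ell)e^w+e^{L+\ell}$. Taking $L$ large, we conclude that
\begin{equation}\label{A1}
B\le Z/4+Ce^\ell,\qquad A\le C(Z+e^\ell).
\end{equation}

\emph{Step 2. Evolution.} We have $\ell'=B-1+\av\gamma$ and $E'=-\av{zw_s}=-Z+B-\av{z\gamma}$. With \eqref{A1}, this gives
\begin{equation}\label{A2}
E'\le-Z/2+Ce^\ell+\av{\gamma^2},\qquad(E+\ell)'=-\av{(z-1)w_s}\le\av{\gamma^2}/4.
\end{equation}
Since $U$ is regular up to time $T$, the quantities $A$, $B$, $Z$ and $e^\ell$ are $O(e^{-s})$ as $s\to\infty$.

Suppose that $\ell\le-M$ on some interval $[s_1,\infty)$. Put $I=\int_{s_1}^\infty e^\ell$ and $J=\int_{s_1}^\infty Z$. Integrating $(e^\ell)'=e^\ell(B-1+\av\gamma)$ and the first inequality in \eqref{A2}, we obtain
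\[
I\le e^{-M}(2+J+CI),\qquad J/2\le E(s_1)+CI+1/32.
\]
So there is an absolute constant $M_1$ such that, if $M\ge M_1$,
\begin{equation}\label{A3}
I\le1+J,\qquad0\le J\le4E(s_1)+2.
\end{equation}

\emph{Step 3. Conclusion.} Let $M\ge M_1$ and $M_0=M+2$. By the hypotheses and \eqref{A2}, $E+\ell<-M-1$ for all $s\ge s_0$. If $\ell$ ever reached $-M$, there would be a last such time $s_1$. Then $E(s_1)<-1$, contrary to \eqref{A3}. Hence $\ell<-M$ throughout, and \eqref{A3} holds with $s_1=s_0$. By \eqref{A1}, $\int_{s_0}^\infty(A+Z)\le C$.

The function $v=w-\ell$ satisfies $v_s=z-\av z+\gamma-\av\gamma$. Therefore $\int_{s_0}^\infty\av{v^2+v_s^2}\,ds\le C$. By Fubini's theorem there is $y_0\in[1,2]$ with $\|v(y_0,\cdot)\|_{H^1(s_0,\infty)}\le C$. So $|v(y_0,s)|\le M_2$ for all $s\ge s_0$, where $M_2$ is an absolute constant independent of $M$. The choice $M=\max\{M_1,M_2\}$ proves the lemma.
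\end{proof}

\end{document}
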